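\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{rmrk}[thm]{Remark}
\newenvironment{prf}{\noindent\textit{Proof.}}{\hfill$\Box$\medskip}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Toe}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}

\title{K-groups of $SU_q(n)/SU_q(n-2)$ from a Wang sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty and Sundar found the K groups of the quantum Stiefel manifolds
$SU_q(n)/SU_q(n-2)$, $n\ge 3$, together with generators. Here we give a
shorter proof, in which no connecting map has to be calculated. It rests on a
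composition sequence whose layers, apart from the first and the last, have
zero K-theory. For $n=3$ we recover their result that the fundamental unitary
of quantum $SU(3)$ belongs to a basis of $K_1$.
\end{abstract}

\section{Introduction}

Compact quantum groups and their homogeneous spaces are a standard testing
ground for noncommutative geometry. To test a K-cycle on such a space one
pairs it with projections and unitaries, so it matters to know generators of
the K groups as well as their isomorphism type. For the quantum groups
$SU_q(n)$ of Woronowicz (\cite{Wor}), the first homogeneous spaces to be
understood were the odd dimensional spheres of Vaksman and Soibelman
(\cite{VS}). Next come the quantum Stiefel manifolds
$S_q^{n,m}=SU_q(n)/SU_q(n-m)$ of Podkolzin and Vainerman (\cite{PV}).

Two approaches to their K-theory are available. Nagy (\cite{NagyK}) proved
that $C(SU_q(n))$ is KK-equivalent to $C(SU(n))$, and Neshveyev and Tuset
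(\cite{NT}) extended this to a class of quotients containing all the
$S_q^{n,m}$. Their argument combines a composition series indexed by Schubert
cells with a continuous field in $q$. Together with the classical computation
it gives the groups, but it does not exhibit generators. For $m=2$,
generators were found by Chakraborty and Sundar (\cite{CS}). Building on work
of Sheu (\cite{Sheu}), they used the classification of the irreducible
representations of $C(S_q^{n,2})$ to obtain $n-1$ extensions. Both connecting
maps of each extension are nonzero. They calculated all of these maps, carrying
four generators from one stage to the next, and at the last stage they also
compared the representations attached to two different reduced words.

The purpose of this note is to prove their theorem, with the same generators,
without those calculations. We view $S_q^{n,m}$ as a bundle over the sphere
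$S_q^{n,1}$ with fibre $S_q^{n-1,m-1}$, and make three observations. First,
suitable ideals of the base lift to the total space, because the fundamental
matrix is unitary and the Haar state is faithful. Hence the only
representations we need to know are those of the sphere. Second, the ideals
can be chosen so that every intermediate layer has the reduced Toeplitz
algebra as a tensor factor and so is invisible in K-theory. What remains is a
single six term sequence, an analogue of Wang's sequence for a bundle over a
sphere (\cite{Wang}). Third, for $m=2$ this sequence splits, because
reflection in the antidiagonal turns an isometry built from the last row into
a coisometry with the same defect.

Several ingredients are borrowed. The sphere is cut along a quantum ball of
the kind studied by Hong and Szyma\'nski (\cite{HS}), and the fact that the
quantum disc has the K-theory of a point is also used in \cite{NagyK,NT}.
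Proving injectivity by averaging is a standard device (see
\cite[Section 2]{NT}), and the antidiagonal reflection is a familiar symmetry
of quantum matrices (\cite{PW}). From \cite{CS} come the generators
themselves, the idea of producing ideals by multiplying with compact operators
from the sphere, and the homotopy $q\to0$ of the last section. No result of
\cite{CS}, \cite{NagyK}, \cite{NT} or \cite{Sheu} is used in the proofs. Apart
from basic operator algebra and K-theory, we quote only
Proposition~\ref{rows} and Theorems~\ref{haar}, \ref{irreps} and~\ref{cuntz}.

\section{The quantum Stiefel manifolds and the odd spheres}

We fix $q\in(0,1)$. Tensor products are minimal and ideals are closed. The
algebra $C(SU_q(n))$ is the universal unital $C^*$ algebra generated by the
entries of a unitary $n\times n$ matrix $u=(u_{ij})$ with
\begin{equation}\label{det}
u^{\otimes n}E=E .
\end{equation}
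Here $u^{\otimes n}$ is the unitary matrix with entries
$u_{i_1j_1}\cdots u_{i_nj_n}$. The column vector $E$ has
$E_{i_1\cdots i_n}=(-q)^{\ell}$ when $(i_1,\dots,i_n)$ is a permutation with
$\ell$ inversions, and its other entries are zero. The comultiplication and
counit are $\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj}$ and
$\varepsilon(u_{ij})=\delta_{ij}$.

For $1\le m<n$, the algebra $C(S_q^{n,m})$ consists of the
$a\in C(SU_q(n))$ with $(\mathrm{res}\otimes\id)\Delta(a)=1\otimes a$, where
$\mathrm{res}$ is restriction to the subgroup $SU_q(n-m)$ in the upper left
corner. For the next two results see \cite{PV} (also
\cite[Theorem 3.1]{Sau}) and \cite{NagyH} respectively.

\begin{ppsn}\label{rows}
The entries in the last $m$ rows of $u$ generate $C(S_q^{n,m})$.
\end{ppsn}

\begin{thm}\label{haar}
For every $k$, the Haar state of $C(SU_q(k))$ is faithful.
\end{thm}

Let $v=(v_{ij})$ and $h$ be the fundamental unitary and the Haar state of
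$SU_q(n-1)$. Let $\phi:C(SU_q(n))\to C(SU_q(n-1))$ be the restriction map, so
that $\phi(u)=v\oplus1$. Our total space, base and fibre are
\[
A=C(S_q^{n,m}),\qquad R=C(S_q^{n,1}),\qquad B=\phi(A).
\]
Thus $B=\C$ if $m=1$, and $B=C(S_q^{n-1,m-1})$ otherwise. Put
\[
\Phi=(\phi\otimes\id)\Delta:A\to B\otimes C(SU_q(n)),\qquad
\E=(h\otimes\id)\Phi .
\]
The map $\Phi$ is injective, since $(\varepsilon\otimes\id)\Phi=\id$, and
$\Phi(x)=1\otimes x$ for $x\in R$. Invariance of $h$ gives
$(\phi\otimes\id)\Delta(\E a)=1\otimes\E a$, that is, $\E(A)\subset R$.
Slicing by a faithful state is a faithful map, so $\E(a^*a)=0$ only for
$a=0$.

On $\ell^2(\mathbb N)$ let $S$ be the left shift and $N$ the number operator.
Put $p=1-S^*S$ and $\alpha=\sqrt{1-q^{2N+2}}\,S$. Each of $S$ and $\alpha$
generates the Toeplitz algebra $\Toe$, which contains the compact operators
$\K$. Let $t$ be the coordinate function on $\T$. We write $\sigma$ both for
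the character of $\Toe$ with $\sigma(S)=1$ and for evaluation at $1$ on
$C(\T)$. The usual homomorphism $\pi_{s_i}:C(SU_q(n))\to\Toe$ sends $u$ to
the identity matrix with the block in rows and columns $i,i+1$ replaced by
\begin{equation}\label{block}
\begin{pmatrix}\alpha&-q^{N+1}\\ q^N&\alpha^*\end{pmatrix}.
\end{equation}
Note that $\sigma\pi_{s_i}=\varepsilon$. Let
$\psi=\pi_{s_{n-1}}*\cdots*\pi_{s_1}$, where
$\rho*\rho'=(\rho\otimes\rho')\Delta$. The defining relations survive if we
multiply one column by $t$ and one row by $\bar t$. So there is a
homomorphism
\[
\pi:C(SU_q(n))\to\Toe^{\otimes(n-1)}\otimes C(\T),\qquad
\pi(u_{ij})=\psi(u_{ij})\otimes t^{\,\delta_{j,1}-\delta_{i,n-1}} .
\]
Set $(D_j,w_j)=(\Toe,\alpha^*)$ for $j<n$ and $(D_n,w_n)=(C(\T),t)$, so that
$w_j$ generates $D_j$. On the generators $z_j=u_{n,n+1-j}$ of $R$ we have
\begin{equation}\label{z}
\pi(z_j)=(q^N)^{\otimes(j-1)}\otimes w_j\otimes1^{\otimes(n-j)},
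\qquad 1\le j\le n .
\end{equation}
The following is due to Vaksman and Soibelman (\cite{VS}; see also
\cite[Section 2]{Sau}).

\begin{thm}\label{irreps}
Up to equivalence, every irreducible representation of $R$ is of the
following form for some $1\le k\le n$ and $\lambda\in\T$. It acts on
$\ell^2(\mathbb N)^{\otimes(k-1)}$, and sends $z_j$ to
$(q^N)^{\otimes(j-1)}\otimes\alpha^*\otimes1$ if $j<k$, to
$\lambda(q^N)^{\otimes(k-1)}$ if $j=k$, and to $0$ if $j>k$.
\end{thm}

Such a representation is obtained from (\ref{z}) by applying the character
$w_k\mapsto\lambda$ to $D_k$ and $\sigma$ to the later factors. Hence
\emph{$\pi$ is faithful on $R$.}

\section{Composition sequences}

For $0\le k\le n$ let $M_k=D_1\otimes\cdots\otimes D_k$, and put
\[
\pi_k=(\id\otimes\sigma^{\otimes(n-k)})\pi:C(SU_q(n))\to M_k,\qquad
\Phi_k=(\id\otimes\pi_k)\Phi:A\to B\otimes M_k .
\]
In particular $\pi_n=\pi$, $\pi_0=\varepsilon$ and $\Phi_0=\phi$. For
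$k\ge1$ consider the ideal
\[
I_k=\K^{\otimes(k-1)}\otimes\ker(\sigma:D_k\to\C)
\]
of $M_k$. We first look at the base.

\begin{lmma}\label{base}
Let $1\le k\le n$.
\begin{enumerate}
\item $\pi_k(R)$ contains $\K^{\otimes(k-1)}\otimes D_k$, and hence $I_k$.
\item $\pi_k(x)-\pi_{k-1}(x)\otimes1\in I_k$ for all $x\in R$.
\end{enumerate}
\end{lmma}
\begin{prf}
(1) We show by induction that $\pi(R)$ contains
$\K^{\otimes(k-1)}\otimes D_k\otimes1$. For $k=1$ this algebra is generated
by $\pi(z_1)$. If the claim holds for some $k<n$, then $\pi(R)$ contains
$\K^{\otimes k}\otimes1$. So it contains
$(p^{\otimes k}\otimes1)\pi(z_{k+1})=p^{\otimes k}\otimes w_{k+1}\otimes1$.
Together these generate $\K^{\otimes k}\otimes D_{k+1}\otimes1$.

(2) Two homomorphisms agree modulo an ideal if they do so on generators. For
$x=z_j$ the difference is $(q^N)^{\otimes(k-1)}\otimes(w_k-1)$ if $j=k$, it is
$(q^N)^{\otimes k}$ if $j=k+1$, and it is zero otherwise.
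\end{prf}

The next lemma carries ideals from the base to the total space.

\begin{lmma}\label{lift}
Let $I$ be an ideal of $M_k$ which is contained in $\pi_k(R)$.
\begin{enumerate}
\item $B\otimes I\subset\Phi_k(A)$.
\item If $a\in A$ and $\pi_k(\E(a^*a))\in I$, then $\Phi_k(a)\in B\otimes I$.
\end{enumerate}
\end{lmma}
\begin{prf}
(1) We have $1\otimes I\subset\Phi_k(R)$. For $i>n-m$, $1\le l\le n$ and
$x\in I$, unitarity of $u$ gives
\[
\phi(u_{il})\otimes x=\sum_{j}\Phi_k(u_{ij})\,
\bigl(1\otimes\pi_k(u_{lj})^*x\bigr)\in\Phi_k(A).
\]
The set of $b\in B$ with $b\otimes I\subset\Phi_k(A)$ is a $C^*$ subalgebra,
because $I^2=I$. It contains the generators $\phi(u_{il})$, so it is $B$.

(2) Let $y$ be the image of $\Phi_k(a)$ in $B\otimes(M_k/I)$. The hypothesis
says that $(h\otimes\id)(y^*y)=0$, so $y=0$. As $M_k/I$ is nuclear, the kernel
of $B\otimes M_k\to B\otimes(M_k/I)$ is $B\otimes I$.
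\end{prf}

\begin{ppsn}\label{series}
Let $A_k=\Phi_k(A)$. Then $\Phi_n:A\to A_n$ is an isomorphism and $A_0=B$.
For $1\le k\le n$, applying $\sigma$ to the last factor gives an exact
sequence
\[
0\longrightarrow B\otimes I_k\longrightarrow A_k\longrightarrow A_{k-1}
\longrightarrow0 .
\]
\end{ppsn}
\begin{prf}
If $\Phi_k(a)=0$, then
$\pi_k(\E(a^*a))=(h\otimes\id)\Phi_k(a^*a)=0$. For $k=n$ this gives
$\E(a^*a)=0$, since $\pi$ is faithful on $R$, and so $a=0$.

By Lemmas \ref{base}(1) and \ref{lift}(1), $A_k$ contains $B\otimes I_k$. The
surjection $\Phi_k(a)\mapsto\Phi_{k-1}(a)$ clearly kills this ideal.
Conversely, suppose $\Phi_{k-1}(a)=0$. Then $\pi_{k-1}(\E(a^*a))=0$, so
$\pi_k(\E(a^*a))\in I_k$ by Lemma \ref{base}(2). Lemma \ref{lift}(2) now gives
$\Phi_k(a)\in B\otimes I_k$.
\end{prf}

\section{The Wang sequence}

Let $\Toe_0=\ker(\sigma:\Toe\to\C)$ and $\T_*=\T\setminus\{1\}$. Then
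\[
I_k=\K^{\otimes(k-1)}\otimes\Toe_0\quad(k<n),\qquad
I_n=\K^{\otimes(n-1)}\otimes C_0(\T_*).
\]
We use Bott periodicity in the form given by Cuntz (\cite{Cuntz}).

\begin{thm}\label{cuntz}
$K_0(D\otimes\Toe_0)=K_1(D\otimes\Toe_0)=0$ for every $C^*$ algebra $D$.
\end{thm}

By Lemmas \ref{base}(1) and \ref{lift}(1), $A_n$ contains
$B\otimes\K^{\otimes(n-1)}\otimes C(\T)$. We may therefore define a nonunital
embedding
\[
\iota:B\otimes C(\T)\to A,\qquad
\Phi_n(\iota(b\otimes f))=b\otimes p^{\otimes(n-1)}\otimes f .
\]

\begin{ppsn}\label{wang}
There is a six term exact sequence
\[
\cdots\longrightarrow K_i(B\otimes C_0(\T_*))
\stackrel{\iota_*}{\longrightarrow}K_i(A)
\stackrel{\phi_*}{\longrightarrow}K_i(B)
\longrightarrow K_{i+1}(B\otimes C_0(\T_*))\longrightarrow\cdots .
\]
In particular, if $\phi_*$ is onto in both degrees, then $\iota_*$ is an
isomorphism onto $\ker\phi_*$ in both degrees.
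\end{ppsn}
\begin{prf}
For $k<n$ the ideal $B\otimes I_k$ has zero K-theory. So
$A_{n-1}\to\cdots\to A_0=B$ induces an isomorphism of K groups. Now take the
six term sequence of the extension with $k=n$, and identify $K_i(B\otimes I_n)$
with $K_i(B\otimes C_0(\T_*))$ through the corner $p^{\otimes(n-1)}$.
\end{prf}

Let $x$ be a normal element whose spectrum lies in $\T\cup\{|z|\le q\}$. We
write $\eta(x)$ for the unitary $x\,1_{\{1\}}(x^*x)+1-1_{\{1\}}(x^*x)$. By
(\ref{z}), $u_{n1}$ is such an element. Put
\[
e=1_{\{1\}}(u_{n1}^*u_{n1}),\qquad U_n=\eta(u_{n1}).
\]
Since $\Phi_n(u_{n1})=1\otimes(q^N)^{\otimes(n-1)}\otimes t$, we have
\begin{equation}\label{U}
e=\iota(1\otimes1),\qquad eu_{n1}=\iota(1\otimes t),\qquad
U_n=\iota(1\otimes t)+1-e .
\end{equation}
Taking $m=1$ and $B=\C$ in Proposition \ref{wang}, we recover the K groups of
the spheres (\cite{VS}).

\begin{crl}\label{sphere}
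For $n\ge2$, the groups $K_0(C(S_q^{n,1}))$ and $K_1(C(S_q^{n,1}))$ are
infinite cyclic, with generators $[1]$ and $[\eta(u_{n1})]$.
\end{crl}

\section{K groups of $C(S_q^{n,2})$}

From now on $m=2$ and $n\ge3$. By Corollary \ref{sphere} for $n-1$, the groups
$K_0(B)$ and $K_1(B)$ are freely generated by $[1]$ and $[V]$, where
$V=\eta(v_{n-1,1})$. Our first task is to lift $V$ to a unitary of $A$. Write
$i'=n+1-i$.

\begin{lmma}\label{theta}
There is a linear $*$-antihomomorphism $\theta$ of $C(SU_q(n))$ to itself
with $\theta(u_{ij})=u_{j'i'}$.
\end{lmma}
\begin{prf}
We check the defining relations in the opposite algebra. The relations
$uu^*=1$ and $u^*u=1$ are interchanged. Passing from $(i_1,\dots,i_n)$ to
$(i_n',\dots,i_1')$ preserves the number of inversions, so (\ref{det}) turns
into $E^*u^{\otimes n}=E^*$. This holds because $u^{\otimes n}$ is unitary and
fixes $E$.
\end{prf}

Define
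\[
r=1_{\{1\}}(u_{n1}u_{n1}^*+u_{n2}u_{n2}^*),\qquad y=ru_{n2}+1-r,\qquad
Y_n=y(y^*y)^{-1/2},\qquad X=\theta(Y_n).
\]

\begin{lmma}\label{XY}
These formulas define an isometry $Y_n\in A$ and a coisometry $X\in A$ with
\[
Y_nY_n^*=X^*X=1-e,\qquad\phi(Y_n)=1,\qquad\phi(X)=V .
\]
Consequently $XY_n$ is a unitary and $\phi(XY_n)=V$.
\end{lmma}
\begin{prf}
By (\ref{z}) and the identity $\alpha^*\alpha+q^{2N}=1$, the map $\pi$ sends
$u_{n1}u_{n1}^*+u_{n2}u_{n2}^*$ to
$(q^{2N})^{\otimes(n-2)}\otimes1\otimes1$. Thus $r\in R$ and
$\pi(r)=p^{\otimes(n-2)}\otimes1\otimes1$. As $\alpha\alpha^*$ is invertible,
so is $y^*y$, and
\[
\pi(Y_n)=p^{\otimes(n-2)}\otimes S^*\otimes1+1-\pi(r).
\]
Hence $Y_n^*Y_n=1$ and $Y_nY_n^*=1-e$. Since $n\ge3$, the map $\phi$ kills
$u_{n1}$ and $u_{n2}$, so $\phi(Y_n)=1$.

The map $\theta$ fixes $u_{n1}$ and $e$, and sends $u_{n2}$ to $u_{n-1,1}$.
Therefore $XX^*=\theta(Y_n^*Y_n)=1$ and $X^*X=\theta(Y_nY_n^*)=1-e$. Moreover
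\begin{equation}\label{X}
X=(xx^*)^{-1/2}x,\quad x=u_{n-1,1}r'+1-r',\quad
r'=1_{\{1\}}(u_{n1}^*u_{n1}+u_{n-1,1}^*u_{n-1,1}).
\end{equation}
This shows that $X\in A$ and $\phi(x)=V$. As $V$ is unitary, $\phi(X)=V$.
\end{prf}

We turn to $K_0$. Let $\beta$ be the Bott generator of
$K_0(C_0(\T_*)\otimes C_0(\T_*))\cong\Z$. For commuting unitaries
$W_1,W_2\in A$, let $P(W_1,W_2)\in K_0(A)$ be the image of $\beta$ under
$f\otimes g\mapsto f(W_1)g(W_2)$. This is the operation $P$ of \cite{CS},
where $\beta$ is written in terms of a degree one map from $\T^2$ to the
projective line. Put
\[
b=-q^{-1}e\,u_{n-1,2}\,e,\qquad e'=1_{\{1\}}(b^*b),\qquad
u_n=e'u_{n1}+1-e',\qquad v_n=\eta(b).
\]

\begin{lmma}\label{uv}
We have $b=\iota(v_{n-1,1}\otimes1)$. The elements $u_n$ and $v_n$ are
commuting unitaries, and $f(u_n)g(v_n)=\iota(g(V)\otimes f)$ for
$f,g\in C_0(\T_*)$.
\end{lmma}
\begin{prf}
Compression by $p$ turns the block (\ref{block}) into
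$\left(\begin{smallmatrix}0&-q\\1&0\end{smallmatrix}\right)$, and so turns
$\pi_{s_i}(u)$ into a scalar matrix $\Sigma_i$. The second column of
$\Sigma_{n-1}\cdots\Sigma_1$ is $(-q,0,\dots,0)^T$. In other words,
\begin{equation}\label{compress}
p^{\otimes(n-1)}\psi(u_{l2})\,p^{\otimes(n-1)}
=-q\,\delta_{l1}\,p^{\otimes(n-1)} .
\end{equation}
Now $\Phi_n(u_{n-1,2})=\sum_{l<n}v_{n-1,l}\otimes\pi(u_{l2})$, and
$\pi(u_{12})=\psi(u_{12})\otimes1$ because $n\ge3$. This gives the formula for
$b$. With $\gamma=1_{\{1\}}(v_{n-1,1}^*v_{n-1,1})$ we get from (\ref{U})
\[
u_n=\iota(\gamma\otimes t)+1-\iota(\gamma\otimes1),\qquad
v_n=\iota(V\otimes1)+1-e .
\]
These are commuting unitaries, with $f(u_n)=\iota(\gamma\otimes f)$ and
$g(v_n)=\iota(g(V)\otimes1)$. Finally $\gamma g(V)=g(V)$, since $g(1)=0$.
\end{prf}

\begin{thm}[Chakraborty--Sundar]\label{main}
For $n\ge3$, both $K_0(C(S_q^{n,2}))$ and $K_1(C(S_q^{n,2}))$ are isomorphic
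to $\Z^2$. More precisely:
\begin{enumerate}
\item $[1]$ and $P(u_n,v_n)$ form a basis of $K_0(C(S_q^{n,2}))$.
\item $[U_n]$ and $[XY_n]$ form a basis of $K_1(C(S_q^{n,2}))$. Here $XY_n$
may be replaced by any unitary matrix $W$ over $C(S_q^{n,2})$ with
$[\phi(W)]=[V]$.
\end{enumerate}
\end{thm}
\begin{prf}
Since $\phi(1)=1$ and $\phi(XY_n)=V$, the map $\phi_*$ is onto in both
degrees. Proposition \ref{wang} gives exact sequences
\[
0\longrightarrow K_i(B\otimes C_0(\T_*))\stackrel{\iota_*}{\longrightarrow}
K_i(A)\stackrel{\phi_*}{\longrightarrow}K_i(B)\cong\Z\longrightarrow0,
\qquad i=0,1 .
\]
We identify the groups on the left through the natural isomorphism
$K_i(D\otimes C_0(\T_*))\cong K_{i+1}(D)$.

The map $C_0(\T_*)\to B$, $g\mapsto g(V)$, is an isomorphism on $K_1$. So
$f\otimes g\mapsto g(V)\otimes f$ is an isomorphism on $K_0$. By Lemma
\ref{uv}, the kernel of $\phi_*$ on $K_0(A)$ is freely generated by
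$P(u_n,v_n)$.

The map $\C\to B$ is an isomorphism on $K_0$. So $f\mapsto1\otimes f$ is an
isomorphism on $K_1$. By (\ref{U}), the kernel of $\phi_*$ on $K_1(A)$ is
freely generated by $[U_n]$.

In each degree, a generator of the kernel and any lift of a generator of
$K_i(B)$ form a basis.
\end{prf}

\begin{rmrk}\rm
These are the generators of \cite[Proposition 6.3]{CS}. There $A$ is
identified with its image under the representation
\[
\chi(u_{nj})=t_1\otimes1_{n-2}\otimes\psi(u_{nj}),\qquad
\chi(u_{n-1,j})=\sum_{l<n}t_2\otimes\psi'(v_{n-1,l})\otimes\psi(u_{lj}).
\]
Here $t_1,t_2$ are the coordinates on $\T^2$, $\psi'$ is the analogue of
$\psi$ for $SU_q(n-1)$, and a subscript $k$ on $1$ or $p$ denotes the $k$-th
tensor power. By (\ref{compress}),
$\chi(b)=t_2\otimes(q^N)^{\otimes(n-2)}\otimes p_{n-1}$. We obtain the
operators of \cite{CS}:
\begin{align*}
\chi(U_n)&=1+(t_1-1)\otimes1_{n-2}\otimes p_{n-1},\\
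\chi(u_n)&=1+(t_1-1)\otimes p_{n-2}\otimes p_{n-1},\\
\chi(v_n)&=1+(t_2-1)\otimes p_{n-2}\otimes p_{n-1},\\
\chi(Y_n)&=1+t_1\otimes1_{n-2}\otimes p_{n-2}\otimes S^*
-1\otimes1_{n-2}\otimes p_{n-2}\otimes1 .
\end{align*}
Let $\chi'$ be $\chi$ followed by $\sigma$ on the last factor. In \cite{CS},
$X$ may be any coisometry with $X^*X=1-e$ and
$\chi'(X)=\eta(\chi'(u_{n-1,1}))$. Our $X$ qualifies, by (\ref{X}) and
$\chi'(u_{n1})=0$.

Every other choice is covered by Theorem \ref{main} as well. Setting $t_1=1$
and applying $\sigma$ to the last $n-2$ factors turns $\chi'$ into $\rho\phi$,
where $\rho(v_{n-1,l})=t_2\otimes\psi'(v_{n-1,l})$. The representation $\rho$
of $B$ is faithful, since those of Theorem \ref{irreps} factor through it
after conjugation by a tensor power of $\lambda^N$. So any such $X$ has
$\phi(X)=V$, and we can take $W=XY_n$.
\end{rmrk}

\section{K groups of quantum $SU(3)$}

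The group $SU_q(1)$ is trivial, so for $n=3$ we have $A=C(SU_q(3))$ and
$B=C(SU_q(2))$. The following fact is well known. We include a proof, which
uses the homotopy of \cite{CS}.

\begin{lmma}\label{su2}
The fundamental unitary $v$ of $SU_q(2)$ satisfies $[v]=[V]$ in
$K_1(C(SU_q(2)))$.
\end{lmma}
\begin{prf}
Identify $C(SU_q(2))=C(S_q^{2,1})$ with its image under $\pi$, taken for
$n=2$. By the proof of Lemma \ref{base}, it contains $\Toe\otimes1$ and
$\K\otimes C(\T)$. Hence
\[
W_s=\begin{pmatrix}\sqrt{1-s^{2N+2}}\,S\otimes1&-s^{N+1}\otimes\bar t\\
s^N\otimes t&S^*\sqrt{1-s^{2N+2}}\otimes1\end{pmatrix},\qquad0\le s\le q,
\]
with $0^N=p$, is a norm continuous path of unitaries over $C(SU_q(2))$, and
$W_q=v$. Since $V=p\otimes t+(1-p)\otimes1$ and $pS^*=0$, we have
\[
W_0=\begin{pmatrix}1&0\\0&V\end{pmatrix}
\begin{pmatrix}S\otimes1&0\\p\otimes1&S^*\otimes1\end{pmatrix}.
\]
The second factor is a unitary over $\Toe\otimes1$, and $K_1(\Toe)=0$.
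\end{prf}

\begin{ppsn}[Chakraborty--Sundar]
The unitary $U_3$ and the fundamental unitary $u=(u_{ij})$ form a basis of
$K_1(C(SU_q(3)))\cong\Z^2$.
\end{ppsn}
\begin{prf}
We have $[\phi(u)]=[v\oplus1]=[V]$ by Lemma \ref{su2}. Apply Theorem
\ref{main} with $W=u$.
\end{prf}

\end{document}
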